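\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{E}}
\newcommand{\Sh}{\mathrm{Sh}}

\title{Perfect codes in Doob graphs from four syndromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof that the Doob graph $D(m,n)$ has a
$1$-perfect code whenever $2m+n=(4^\mu-1)/3$. Krotov proved this first
for $m$ up to about $4^\mu/9$ and later for all $m$. Our code is the set of
words whose syndrome takes one of four fixed values; no perfect or auxiliary
code is needed as an ingredient. As a consequence, for all admissible
parameters some $1$-perfect code is a union of at most four cosets of an
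additive code.
\end{abstract}

\section{Introduction}

A set of vertices of a graph is a \emph{$1$-perfect code} if every ball
contains exactly one of its elements (all balls in this paper have radius
$1$). In the quaternary Hamming graph $H(N,4)$, such codes exist exactly when
$N=(4^\mu-1)/3$. The Doob graphs $D(m,n)$ with $2m+n=N$ are distance regular
with the same parameters as $H(N,4)$, which leads to the question whether they
contain $1$-perfect codes too. For codes in these graphs in general, see
\cite{BK}.

Koolen and Munemasa \cite{KM} answered the question for $N=5$. Krotov
\cite{K16} found the parameters of the linear $1$-perfect codes and
restricted those of the additive ones; the additive case was completed in
\cite{SHK}. The main existence theorem of \cite{K16} (Theorem~4 there)
provides a $1$-perfect code in $D(m,n)$ if $2m+n=(4^\mu-1)/3$ and
\begin{equation}\label{eq:old}
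m\le
\begin{cases}
(4^\mu-2.5\cdot2^\mu+1)/9 & \text{for odd }\mu,\\
(4^\mu-2\cdot2^\mu+1)/9 & \text{for even }\mu.
\end{cases}
\end{equation}
It is proved by a product construction whose ingredients are smaller perfect
codes. In \cite{K20}, Krotov removed the restriction \eqref{eq:old}. That
proof, the simplest one we know of, uses six auxiliary codes in $H(4,4)$,
$D(1,2)$, and $D(2,0)$, whose distances are verified by inspection. Their
nested coset partitions define two bijections between $256$-vertex graphs,
which are applied blockwise to a Hamming code with suitably ordered
coordinates.

In this note, we prove the existence theorem, without the restriction
\eqref{eq:old}, by a direct syndrome argument. A linear perfect code arises
when the syndromes of a ball fill a whole module, and this forces special
values of $m$. We let them fill a quarter of a module instead. The quarter is
determined by a homogeneous function over $\mathrm{GF}(4)$. The support of this
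function is at our disposal and controls $m$, while the same four syndromes
define a perfect code for every choice. There are no auxiliary codes, no
substitution maps, and no small graphs to be examined.

Several of the tools are borrowed. The description of the Shrikhande graph by
Eisenstein integers, the use of orbit representatives as columns of a check
matrix, and the exchange of one Shrikhande factor and one complete factor for
three complete factors come from \cite[Sections 2, 4, 5]{K16}. Taking
subgroups as coordinates goes back to Herzog and Sch\"onheim \cite{HS}.
Defining a code as the preimage of a set of syndromes is the matrix method of
Blokhuis and Lam \cite{BL}; for its use with tilings and perfect codes in
Hamming graphs, see \cite{CLVZ} and \cite[Proposition~1]{K23}. Our
contribution is the choice of the set \eqref{eq:B}, which makes these tools
work for all admissible $(m,n)$. No result of the cited papers is assumed in
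the proofs.

In Section~\ref{s:rep}, we fix the notation. Section~\ref{s:syn} contains two
elementary lemmas on syndromes. In Section~\ref{s:lin}, we recover from them
the known parameters of linear codes; this section is not needed for the main
theorem, which is proved in Section~\ref{s:all}. Section~\ref{s:open} poses a
question.

\section{Representation of the Doob graphs}\label{s:rep}

Let $\EE_4=\{a+b\omega: a,b\in\ZZ_4\}$, where $1+\omega+\omega^2=0$, be the
ring of Eisenstein integers modulo $4$. Its quotient $\EE_2=\EE_4/2\EE_4$ is
the field of order $4$, and we write $\bar z$ for the image of $z\in\EE_4$ in
$\EE_2$. Note that $2z=0$ if and only if $\bar z=0$. Every vector space over
$\EE_2$ is regarded as an $\EE_4$-module through $z\mapsto\bar z$. We put
\[
\UU=\{\pm1,\pm\omega,\pm\omega^2\},\qquad T=\{0,1,\omega,\omega^2\}.
\]
The set $\UU\subset\EE_4$ is a multiplicative group of order $6$, and the set
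$T\subset\EE_4$ has exactly one element in each coset of $2\EE_4$.

The \emph{Shrikhande graph} $\Sh$ has vertex set $\EE_4$, with $x$ and $x'$
adjacent when $x-x'\in\UU$. The graph $D(m,n)$ is the Cartesian product
$\Sh^m\times K_4^n$; it is called a \emph{Doob graph} if $m>0$. The vertices
of each factor $K_4$ can be named by the elements of any group of order $4$.
So, for any such groups $H_1,\ldots,H_n$, we may take
\begin{equation}\label{eq:V}
V=\EE_4^m\times H_1\times\cdots\times H_n
\end{equation}
as the vertex set of $D(m,n)$. The neighbors of $v$ are then the words $v+e$
with $e$ of \emph{weight $1$}. This means that $e$ has a single nonzero entry,
which lies in $\UU$ if it is in one of the first $m$ positions. A ball has
$6m+3n+1$ vertices. A subgroup of $V$ is an \emph{additive} code, and a
submodule of $V=\EE_4^m\times\EE_2^n$ is a \emph{linear} code.

\section{Syndromes of a ball}\label{s:syn}

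Let $G$ be an $\EE_4$-module. By a \emph{hexagon} we mean an orbit $\UU g$,
where $g\in G$ and $2g\ne0$. By a \emph{triple} we mean the set of nonzero
elements of an additive subgroup of $G$ of order $4$, cyclic or not.

\begin{lemma}\label{l:orb}
Every hexagon has six elements. If $g\ne0$ and $2g=0$, then $\UU g$ is a
triple.
\end{lemma}

\begin{proof}
Let $g\neq0$. Then $\omega g\ne g$, since otherwise
$0=(1+\omega+\omega^2)g=3g=-g$. Hence the stabilizer of $g$ in $\UU$ is
$\{1\}$ if $2g\ne0$ and $\{\pm1\}$ if $2g=0$. In the second case, the orbit
consists of three elements $g$, $\omega g$, $\omega^2g$ of order $2$ with zero
sum, so together with $0$ they form a group.
\end{proof}

Suppose that a set $B\subseteq G$ is partitioned into $\{0\}$, hexagons
$\UU g_1,\ldots,\UU g_m$, and triples
$H_1\setminus\{0\},\ldots,H_n\setminus\{0\}$. Use these groups $H_i$ in
\eqref{eq:V}, and define the \emph{syndrome} of a vertex of $D(m,n)$ by
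\begin{equation}\label{eq:sigma}
\sigma(x_1,\ldots,x_m,y_1,\ldots,y_n)=x_1g_1+\cdots+x_mg_m+y_1+\cdots+y_n .
\end{equation}

\begin{lemma}\label{l:ball}
The ball centered at $v$ is mapped by $\sigma$ bijectively onto $\sigma(v)+B$.
\end{lemma}

\begin{proof}
The map $\sigma$ is additive, so we may assume $v=0$. In each position, the
six or three words of weight $1$ are mapped bijectively onto the corresponding
hexagon or triple.
\end{proof}

\section{Linear codes}\label{s:lin}

The simplest case is $B=G$. It gives the following known result.

\begin{theorem}[\cite{K16}]\label{th:lin}
A Doob graph $D(m,n)$ has a linear $1$-perfect code if and only if
$3n+1=4^{\gamma+\delta}$ and $6m+3n+1=4^{\gamma+2\delta}$ for some integers
$\gamma\ge0$, $\delta>0$.
\end{theorem}

\begin{proof}
If the equations hold, then by Lemma~\ref{l:orb} the nonzero orbits of $\UU$
on $G=\EE_4^\delta\times\EE_2^\gamma$ are $m$ hexagons and $n$ triples. Here
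every $H_i$ is a submodule isomorphic to $\EE_2$, so $\ker\sigma$ is linear.
It is $1$-perfect by Lemma~\ref{l:ball}.

Conversely, let $C$ be a linear $1$-perfect code. The ball centered at $0$
maps bijectively onto $G=V/C$, so it has as many solutions of $g=-g$ as $G$
has. Thus $G_0=\{g\in G:2g=0\}$ has $3n+1$ elements. The modules
$2G\subseteq G_0$ are vector spaces over $\EE_2$; denote their dimensions by
$\delta$ and $\gamma+\delta$. Then $3n+1=4^{\gamma+\delta}$ and
$6m+3n+1=|G|=|2G|\,|G_0|=4^{\gamma+2\delta}$. Finally, $\delta>0$ because
$m>0$.
\end{proof}

\section{Codes for all admissible parameters}\label{s:all}

\begin{theorem}\label{th:main}
A Doob graph $D(m,n)$ has a $1$-perfect code if and only if
$2m+n=(4^\mu-1)/3$ for some positive integer $\mu$. In this case, the code can
be chosen as a union of at most four cosets of an additive code.
\end{theorem}

\begin{proof}
If a $1$-perfect code exists, then $6m+3n+1$ divides $4^{2m+n}$. Being
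congruent to $1$ modulo $3$, it is a power of $4$.

Now let $6m+3n+1=4^\mu$. The space $W=\EE_2^{\mu-1}$ has $k=(4^{\mu-1}-1)/3$
one-dimensional subspaces. As $2m+n=4k+1$, the number $j=\lceil m/2\rceil$
does not exceed $k$. Choose $j$ of these subspaces, and let $f:W\to\EE_2$ be a
linear bijection on each of them and zero elsewhere. Then
$f(\lambda s)=\lambda f(s)$ for all $\lambda\in\EE_2$, $s\in W$, and $f$ is
nonzero at exactly $3j$ points. In the module $G=W\times\EE_4$, consider the
set
\begin{equation}\label{eq:B}
B=\{(s,z): \bar z=f(s)\}.
\end{equation}
It has four elements for every $s$, so $|B|=4^\mu$.

(i) \emph{The set $B$ can be partitioned into $\{0\}$, $m$ hexagons, and $n$
triples.}
Since $f$ is homogeneous, $B$ contains $0$ and is invariant under $\UU$. For
$g=(s,z)\in B$, the element $2g=(0,2z)$ is nonzero exactly when $f(s)\ne0$,
which happens for $12j$ elements $g$. By Lemma~\ref{l:orb}, the nonzero orbits
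in $B$ are therefore $2j$ hexagons and some triples.

If $m$ is odd, this is one hexagon too many. Take a hexagon $\UU g\subset B$.
We have $2g=(0,2z)\in B$, so $\UU(2g)$ is one of the triples. Regroup the nine
elements of $\UU g\cup\UU(2g)$ into the three triples
\[
\{\omega^ig,\ 2\omega^ig,\ 3\omega^ig\},\qquad i=0,1,2.
\]
For either parity we now have $m$ hexagons, and the number of triples is
$(4^\mu-1-6m)/3=n$.

(ii) \emph{With $\sigma$ defined by \eqref{eq:sigma} for this partition, the
code}
\[
C=\{v\in V:\ \sigma(v)\in\{0\}\times T\}
\]
\emph{is $1$-perfect.}
Let $v$ be any vertex and $\sigma(v)=(s,z)$. The elements of $\sigma(v)+B$
with zero first component are $(0,z+z')$, where $\overline{z'}=f(-s)$. Their
second components form a coset of $2\EE_4$, so exactly one of them lies in
$T$. By Lemma~\ref{l:ball}, the ball centered at $v$ contains exactly one
vertex of $C$.

Finally, $C$ is a union of at most $|T|=4$ cosets of $\ker\sigma$.
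\end{proof}

In particular, Theorem~\ref{th:main} covers all parameters satisfying
\eqref{eq:old}. If $m$ is even, then no regrouping takes place, every $H_i$ is
a submodule isomorphic to $\EE_2$, and $\ker\sigma$ is even a linear code.

For example, take $D(10,1)$. Here $\mu=3$ and $j=k=5$, and $f(s)$ can be
chosen as the first nonzero coordinate of $s\ne0$. With $\theta=1+2\omega$,
representatives of the eleven nonzero orbits in $B$ are the columns of the
matrix
\[
\left(\begin{array}{cccccccccc|c}
0&0&1&1&1&1&1&1&1&1&0\\
1&1&0&0&1&1&\omega&\omega&\omega^2&\omega^2&0\\ \hline
1&\theta&1&\theta&1&\theta&1&\theta&1&\theta&2
\end{array}\right),
\]
whose first two rows are over $\EE_2$ and whose last row is over $\EE_4$. The
code consists of the words of $\EE_4^{10}\times\EE_2$ with syndrome
$(0,0,t)^{\mathrm T}$, $t\in T$. To pass to $D(9,3)$, delete the first column
$g$ and the last column $2g$, and add three $\ZZ_4$-coordinates with the
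columns $g$, $\omega g$, $\omega^2g$.

\begin{remark}
For even $m$, the twelve elements of $B$ lying over the nonzero points of a
one-dimensional subspace of $W$ form two hexagons or four triples. They thus
correspond to a factor $D(2,0)$ or $H(4,4)$, and in this way the blocks of
\cite{K20} are visible in our codes, although the proof never deals with them.
We do not claim that our codes are inequivalent to those of \cite{K20}.
\end{remark}

\section{Open problem}\label{s:open}

The number of cosets in Theorem~\ref{th:main} cannot always be reduced to one:
the graphs $D(6,9)$, $D(9,3)$, and $D(10,1)$ have no additive $1$-perfect
codes \cite[Remark~1]{K20}. We do not know whether it can be reduced to two.

\begin{problem}
For which $(m,n)$ does $D(m,n)$ contain a $1$-perfect code that is a union of
two cosets of an additive code?
\end{problem}

\end{document}
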